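\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\begin{document}

\title{No-Switching Continuous-Variable Quantum Key Distribution with Biased Detection: General Attacks and the Optimal Finite-Size Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two arms of a real heterodyne receiver differ in splitting ratio, efficiency, noise and phase. Existing analyses of the Gaussian-modulated No-Switching protocol with such a receiver restrict the eavesdropper, while the proofs against general attacks rely on a symmetry that the receiver breaks. This paper proves composable security against general attacks for an arbitrarily biased receiver. The key length is a sum of one explicit quadratic function over the data, and it is valid at every block length $n$. No de Finetti reduction, energy test, symmetrization or photon-number cutoff is needed. At security parameter $\epsilon$ the finite-size correction is $\sqrt{2nV\ln(1/\epsilon)}$ to leading order, with an explicit variance $V$. The best previous correction, obtained for an ideal receiver, is of order $\sqrt{n\log n}$. For every lossy or noisy receiver, a converse shows that $V$ cannot be lowered in the number of secret bits extracted from Bob's record. At the published benchmark for the ideal receiver, the leading correction is a quarter of the previous one.
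\end{abstract}

\maketitle

\section{Introduction}

Continuous-variable quantum key distribution (CV-QKD) encodes a key in the quadratures of light. In the No-Switching protocol \cite{Weedbrook}, Alice sends Gaussian-modulated coherent states and Bob measures both quadratures. Its asymptotic rate is $\beta I_{AB}-\chi_{BE}$, and Eve's Holevo information $\chi_{BE}$ is largest for a Gaussian attack \cite{GaussOpt}.

Real receivers are asymmetric. Mi \emph{et al.} \cite{Mi} modeled the two arms separately and optimized the splitting ratio. Their analysis assumes collective attacks, and its finite-size part also assumes normally distributed channel noise. Later work treated finite-size estimation with a phase imbalance \cite{Hajomer} and asymptotic rates for asymmetric detectors \cite{Naumchik}. To my knowledge, none of these analyses gives a finite key against general attacks.

For an ideal receiver, general attacks are handled by the Gaussian de Finetti reduction \cite{Lev17}. The strongest result is Leverrier's recent proof \cite{Lev26}, which removes active symmetrization. It assumes ideal heterodyne detection, uses energy tests and gives a key of fixed length with a correction of order $\sqrt{n\log n}$. Another route is marginal-constrained entropy accumulation \cite{MEAT,FKRV}. Its infinite-dimensional version \cite{Kamin} keeps a finite secret register. It has been applied to discrete modulation, where the single-round bound is found by dimension reduction and numerical optimization.

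This paper gives three results. Theorem~\ref{th1} is a closed-form, variable-length key formula that is secure against all attacks for any biased receiver. Theorem~\ref{th2} shows that it reaches the asymptotic rate with a correction of order $\sqrt n$, which improves on Ref.~\cite{Lev26} even for an ideal receiver. Theorem~\ref{th3} is a matching converse. The central observation is that every attack is a limit of filters applied to the environment of one fixed Gaussian channel. Epstein's concavity theorem \cite{Epstein} then turns a single identity between Gaussian states into a bound on all attacks.

Several ingredients are borrowed. Estimation after reconciliation is from Ref.~\cite{Lev15}. A quadratic score tangent to the Holevo information, and a reference density that accounts for Bob's message, appear in Ref.~\cite{Lev26}. R\'enyi quantities weighted by a function of the data, and the resulting variable-length keys, come from Refs.~\cite{QPE,MEAT,FKRV}. Privacy amplification uses Dupuis's theorem \cite{Dupuis}. Trace inequalities of Epstein's type were applied to R\'enyi divergences in Ref.~\cite{FL}.

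Section~\ref{s2} describes the receiver and the channel. Section~\ref{s3} gives the protocol, its key length and the finite-size analysis. Section~\ref{s4} compares the result with earlier work, and Sec.~\ref{s5} concludes.

\section{Gap Between the Symmetric Security Proofs and the Practical Receiver}\label{s2}

I use shot-noise units, and entropies are in nats. $\G(d,C)$ is the Gaussian state with mean $d$ and covariance $C$, so $|x\rangle\langle x|=\G(x,I)$ is a coherent state for $x\in\mathbb R^2$. $\N_C$ is the centered normal density with covariance $C$, and $Z=\mathrm{diag}(1,-1)$. Bold letters denote $n$-round strings. A density or operator with a bold argument is the product over rounds.

\subsection{The Biased Heterodyne Measurement}

Bob's beam splitter has transmittance $\tau\in(0,1)$. His homodyne detectors have efficiencies $\eta_1,\eta_2\in(0,1]$, electronic noises $v_1,v_2\ge0$ and a relative phase error $|\phi|<\pi/2$. These imperfections are trusted. On input $|x\rangle$ the two outputs are independent normal variables with variances $1+v_j$ and mean vector $Jx$, where
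\begin{equation}
J=\begin{bmatrix}\sqrt{\eta_1\tau}&0\\ \sqrt{\eta_2(1-\tau)}\sin\phi&\sqrt{\eta_2(1-\tau)}\cos\phi\end{bmatrix}.
\end{equation}
Bob multiplies the outputs by $J^{-1}$ to obtain $y\in\mathbb R^2$. A measurement is determined by its statistics on coherent states, so his measurement operators are
\begin{equation}
\begin{aligned}
M_y&=\G(y,\Gamma)/4\pi,\\
\Gamma&=J^{-1}\mathrm{diag}(1+v_1,1+v_2)J^{-T}-I.
\end{aligned}
\end{equation}
Since $\tr(I+\Gamma)^{-1}\le1$, we have $\det\Gamma\ge1$. The inequality is strict if either detector has loss or noise. The conventional detector model of Ref.~\cite{Mi} is the case $\phi=0$.

Unless $\Gamma\propto I$, this measurement is not covariant under phase rotations, as Refs.~\cite{Lev17,Lev26} require. Moving a squeezer into the channel restores covariance. However, it makes the honest channel phase sensitive, and an invariant test then counts the bias as noise.

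\subsection{The Design Channel}

The users fix in advance a design transmittance $T\in(0,1]$ and excess noise $\xi>0$. These values only tune the key formula. Nothing is assumed about the actual channel.

Put $b=T\xi/2$, $G=1+b$ and $\lambda=T/G$. The design channel is a pure loss $\lambda$ followed by a quantum-limited amplifier of gain $G$. Let $U:A\to BE_0$ be its isometry, where $E_0$ consists of the reflected mode and the idler.

On input $|x\rangle$ the reflected mode is in the state $|\sqrt{1-\lambda}\,x\rangle$. Bob's mode and the idler have means $\sqrt T x$ and $\sqrt{b\lambda}Zx$, covariances $(1+2b)I$, and cross-covariance $2\sqrt{bG}Z$. Write $z=(x,y)$ and $R=(1+2b)I+\Gamma$. Gaussian conditioning gives
\begin{equation}
\begin{gathered}
\tr_B\big[M_yU|x\rangle\langle x|U^\dagger\big]=\N_R(y-\sqrt Tx)\,\varrho_z,\\
\varrho_z=\G(Fz,C_0),
\end{gathered}
\end{equation}
where
\begin{equation}
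\begin{aligned}
F&=\begin{bmatrix}\sqrt{1-\lambda}\,I&0\\ \sqrt{b\lambda}\,Z(I-2GR^{-1})&2\sqrt{bG}\,ZR^{-1}\end{bmatrix},\\
C_0&=I\oplus\big[(1+2b)I-4bG\,ZR^{-1}Z\big].
\end{aligned}
\end{equation}
The matrix $F$ is invertible. If $x\sim\N_\Sigma$, then $z$ has covariance
\begin{equation}
S(\Sigma)=\begin{bmatrix}\Sigma&\sqrt T\,\Sigma\\ \sqrt T\,\Sigma&T\Sigma+R\end{bmatrix}.
\end{equation}
Alice's modulation variance is $V_A$, so the design law of the data is $P=\N_{S(V_AI)}$. An unlabeled $\E$ denotes expectation under $P$.

\section{Biased No-Switching System Under General Attacks}\label{s3}

This section specifies the protocol, states and proves its key length, and then determines the finite-size correction.

\subsection{The Variable-Length Biased Protocol}

\begin{enumerate}
\item Alice draws $x_1,\dots,x_n$ independently from $\N_{V_AI}$ and sends $|\bm x\rangle$. Eve applies any isometry $W:A^n\to B^nE$. Bob measures and obtains $\bm y$.
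\item Bob draws a raw key $u$ and a message $m$ from finite sets with probability $k(u,m|\bm y)$, and aborts with the remaining probability. He announces $m$ and an $\ell_v$-bit hash of $u$.
\item Alice computes a guess $\hat u$ from $(\bm x,m)$ and aborts if its hash differs. Otherwise she announces a length $\ell\in\{1,\dots,\ell_{\max}\}$, or aborts.
\item Both parties hash their raw keys to $\ell$ bits.
\end{enumerate}
The classical channel is authenticated. Both hash functions are drawn from pairwise independent families with fresh public seeds.

Reconciliation enters through a positive function $r(y)$ and a number $\ell_0$ such that
\begin{equation}\label{l0}
\sum_m\pi_m\le2^{-\ell_0},\quad \pi_m=\max_u\int k(u,m|\bm y)\,r(\bm y)\,d\bm y .
\end{equation}
There are two standard cases, each with a syndrome of $\ell_{EC}$ bits.
\begin{itemize}
\item Bob bins each $y_i$ into squares of side $\delta$ and aborts on overflow. Then $r=1$ and $\ell_0=2n\log_2(1/\delta)-\ell_{EC}$.
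\item Bob whitens $y_i$ and uses multidimensional reconciliation \cite{Multi} with a quantized announcement. Take $r(y)=P(y)$. Under this law the $2n$ raw bits are uniform and independent of the announced rotations and norms \cite[Lemma B.1]{Lev26}. Hence $\ell_0=2n-\ell_{EC}$, however fine the quantization is.
\end{itemize}

The protocol is $\epsilon$-secure if, for every $W$, its output is within trace distance $\epsilon$ of the ideal output. The ideal output is obtained by replacing both keys with one fresh uniform string of the announced length.

\subsection{Secret Key Length Calculation}

Fix $\alpha\in(1,2]$ and put $t=\alpha-1$ and $s=t/\alpha$. For a covariance matrix with Williamson form $C=\Xi(\bigoplus_j\nu_jI)\Xi^T$, define
\begin{equation}
\begin{aligned}
C^{(\alpha)}&=\Xi\Big(\bigoplus_j\frac{(\nu_j+1)^\alpha+(\nu_j-1)^\alpha}{(\nu_j+1)^\alpha-(\nu_j-1)^\alpha}\,I\Big)\Xi^T,\\
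H_\alpha(C)&=\frac1t\sum_j\ln\frac{(\nu_j+1)^\alpha-(\nu_j-1)^\alpha}{2^\alpha}.
\end{aligned}
\end{equation}
Raising the geometric spectrum of each thermal mode to the power $\alpha$ gives
\begin{equation}\label{power}
\G(d,C)^\alpha=e^{-tH_\alpha(C)}\,\G(d,C^{(\alpha)}).
\end{equation}

Choose positive definite $2\times2$ matrices $\Sigma$ and $\Lambda$, and set
\begin{equation}
\begin{aligned}
C_E&=C_0+FS(\Sigma)F^T,\\
C_\Lambda&=C_0+F(\Lambda\oplus0)F^T,\\
D&=F^{-1}\big(C_E^{(\alpha)}-C_\Lambda^{(\alpha)}\big)F^{-T}.
\end{aligned}
\end{equation}
Call $(\alpha,\Sigma,\Lambda)$ \emph{admissible} if $D\ge0$ and its lower diagonal block $D_{yy}$ is positive definite. At $\alpha=1$ we have $D=S(\Sigma)-\Lambda\oplus0$. So every $\Lambda$ strictly below the Schur complement $S(\Sigma)_{x|y}$ is admissible for $\alpha$ near 1.

Let $q=\N_{D+\Lambda\oplus0}$, with marginal $q(y)$, and let $\Delta=H_\alpha(C_E)-H_\alpha(C_\Lambda)$. The score of one round is the quadratic polynomial
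\begin{equation}\label{f}
f(z)=-\ln q(y)-\Delta+\frac1s\ln\frac{q(z)}{P(z)} .
\end{equation}

\begin{theorem}\label{th1}
Fix an admissible triple before the run. Suppose that Alice's announced length always satisfies
\begin{multline}\label{key}
\ell\le\ell_0-\ell_v-\log_2\ell_{\max}-\frac1s\log_2\frac1\epsilon\\
+\frac1{\ln2}\inf_{\bm y:\,k(\hat u,m|\bm y)>0}\ \sum_{i=1}^n\big[f(x_i,y_i)+\ln r(y_i)\big].
\end{multline}
Then, for every $n$, the protocol is $(\epsilon+2^{-\ell_v})$-secure against general attacks.
\end{theorem}

The proof uses two published results.

\emph{Epstein's theorem} \cite{Epstein}. For any matrix $K$ and any $\alpha\ge1$, the function $\Phi(X)=\tr(KX^{1/\alpha}K^\dagger)^\alpha$ is concave on positive semidefinite matrices.

\emph{Dupuis's theorem} \cite{Dupuis}. Let $\sum_u|u\rangle\langle u|\otimes\rho_u$ be a finite-dimensional classical-quantum state, $\vartheta$ an invertible density matrix and $\alpha\in(1,2]$. Write $\|X\|_\vartheta=\|\vartheta^{-s/2}X\vartheta^{-s/2}\|_\alpha$, where $\|\cdot\|_\alpha$ is the Schatten norm. After $u$ is hashed to $\ell$ bits, the mean trace distance from a uniform independent key is at most
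\begin{equation}\label{dupuis}
2^{s\ell}\Big(\sum_u\|\rho_u\|_\vartheta^\alpha\Big)^{1/\alpha}.
\end{equation}
A prefactor smaller than one has been dropped. By homogeneity, the bound also holds for unnormalized states.

Now define
\begin{equation}
\sigma=\G(0,C_E),\qquad \Theta_y=\int P(z)\,e^{sf(z)}\varrho_z\,dx .
\end{equation}

\begin{lemma}\label{lem1}
For every bounded operator $K$ from $E_0^n$ to a finite-dimensional space,
\begin{equation}
\int\|K\Theta_{\bm y}K^\dagger\|_\alpha^\alpha\,d\bm y\le\|K\sigma^{\otimes n}K^\dagger\|_\alpha^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma_z=\G(Fz,C_\Lambda)$, and let $\E_D$ average over a centered normal $z$ with covariance $D$. By Eq.~\eqref{power} and the definition of $D$,
\begin{equation}\label{ident}
\E_D\,\gamma_z^\alpha=e^{-tH_\alpha(C_\Lambda)}\G(0,C_E^{(\alpha)})=e^{t\Delta}\sigma^\alpha .
\end{equation}
Adding independent $\N_\Lambda$ noise to $x$ changes the law of $z$ to $q$. Averaging $\varrho$ over this noise gives $\gamma_z$. Hence $\int q(x|y)\varrho_z\,dx=\E_D[\gamma_z|y]$. Since $Pe^{sf}=e^{-s\Delta}q(y)^{1/\alpha}q(x|y)$,
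\begin{equation}\label{Theta}
\Theta_y=e^{-s\Delta}q(y)^{1/\alpha}\,\E_D[\gamma_z|y].
\end{equation}

Because $K$ has finite rank, $\Phi$ is norm continuous on positive trace-class operators. Its concavity therefore extends to them by finite-dimensional compression. It is also homogeneous of degree one. Apply convexity of $\|\cdot\|_\alpha^\alpha$, then concavity of $\Phi$, then the $n$-fold tensor power of Eq.~\eqref{ident}:
\begin{align*}
\int\|K\Theta_{\bm y}K^\dagger\|_\alpha^\alpha\,d\bm y
&\le e^{-nt\Delta}\,\E_D\,\Phi(\gamma_{\bm z}^\alpha)\\
&\le e^{-nt\Delta}\,\Phi(\E_D\gamma_{\bm z}^\alpha)
=\Phi\big((\sigma^{\otimes n})^\alpha\big).
\end{align*}
The last expression equals $\|K\sigma^{\otimes n}K^\dagger\|_\alpha^\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Runs that accept with $\hat u\ne u$ have probability at most $2^{-\ell_v}$, and they add at most this much to the trace distance. For the remaining runs, fix the verification seed and include the hash value in $m$. Then $\sum_m\pi_m\le2^{-\ell_1}$, where $\ell_1=\ell_0-\ell_v$.

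Let
\begin{equation*}
\rho_{\bm z}=\N_{V_AI}(\bm x)\tr_{B^n}\big[M_{\bm y}W|\bm x\rangle\langle\bm x|W^\dagger\big].
\end{equation*}
Let $\rho_{u,m,\ell}$ be the integral of $k(u,m|\bm y)\rho_{\bm z}$ over those $\bm z$ for which Alice finds $\hat u=u$ and announces $\ell$. Let $d(W)$ be the sum over $(m,\ell)$ of the mean trace distances from ideal after hashing. These definitions make sense for any bounded $W$. We must show that $d(W)\le\epsilon$ when $W$ is an isometry.

\emph{Step 1: filtered design channels.} Suppose that $W=KU^{\otimes n}$, where $K:E_0^n\to E$ is nonzero and has finite rank. Then $\rho_{\bm z}=P(\bm z)K\varrho_{\bm z}K^\dagger$. Write $K\sigma^{\otimes n}K^\dagger=c_K\vartheta$ with $\tr\vartheta=1$. Since $C_E>C_0$, the state $\sigma$ is faithful, so $\vartheta$ is invertible on the range of $K$.

When $\hat u=u$, Bob's actual record is among those in the infimum in Eq.~\eqref{key}. Different lengths correspond to disjoint events, so
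\begin{equation}
\begin{aligned}
\sum_\ell2^{s\ell}\rho_{u,m,\ell}&\le\epsilon\,(2^{\ell_1}/\ell_{\max})^s\,X_{u,m},\\
X_{u,m}&=\int k(u,m|\bm y)\,r(\bm y)^sK\Theta_{\bm y}K^\dagger d\bm y .
\end{aligned}
\end{equation}
Apply Eq.~\eqref{dupuis} for each $(m,\ell)$. Then use H\"older's inequality in $\ell$, and $\sum_\ell\tr Y_\ell^\alpha\le\tr(\sum_\ell Y_\ell)^\alpha$ for $Y_\ell\ge0$. This gives
\begin{equation}
d(W)\le\epsilon\,2^{s\ell_1}\sum_m\Big(\sum_u\|X_{u,m}\|_\vartheta^\alpha\Big)^{1/\alpha}.
\end{equation}
The triangle inequality and H\"older's inequality in $\bm y$ give
\begin{equation}
\|X_{u,m}\|_\vartheta^\alpha\le\pi_m^{\,t}\int k(u,m|\bm y)\,\|K\Theta_{\bm y}K^\dagger\|_\vartheta^\alpha\,d\bm y .
\end{equation}
Finally use H\"older's inequality in $m$, the bound $\sum_{u,m}k\le1$, and Lemma~\ref{lem1} for the operator $\vartheta^{-s/2}K$:
\begin{equation}\label{step1}
\begin{aligned}
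d(W)&\le\epsilon\Big(\int\|K\Theta_{\bm y}K^\dagger\|_\vartheta^\alpha\,d\bm y\Big)^{1/\alpha}\\
&\le\epsilon\,\|c_K\vartheta\|_\vartheta=\epsilon\,c_K .
\end{aligned}
\end{equation}

\emph{Step 2: arbitrary attacks.} Choose $V_*\ge V_A$ with $V_*I\ge\Sigma$. Let $|\psi\rangle_{A'A}$ be the two-mode squeezed vacuum that purifies $\int\N_{V_*I}(x)|x\rangle\langle x|dx$. The $A'B$ marginal of $U|\psi\rangle$ has variances $a=V_*+1$ and $a'=TV_*+1+2b$, and squared correlation $T(a^2-1)$. It satisfies the uncertainty relation strictly, because
\begin{equation*}
\begin{aligned}
(a+1)(a'-1)-T(a^2-1)&=2b(a+1)>0,\\
(a-1)(a'+1)-T(a^2-1)&=2(G-T)(a-1)>0 .
\end{aligned}
\end{equation*}
This marginal is therefore faithful, and the Schmidt vectors of $(U|\psi\rangle)^{\otimes n}$ form a basis of $A'^nB^n$. Expand $W|\psi\rangle^{\otimes n}$ in that basis. Each finite truncation has the form $K_j(U|\psi\rangle)^{\otimes n}$ with $K_j$ of finite rank. Hence
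\begin{equation}
\int\N_{V_*I}(\bm x)\,\big\|(K_jU^{\otimes n}-W)|\bm x\rangle\big\|^2d\bm x\to0 .
\end{equation}
Both $\N_{V_AI}$ and $\N_\Sigma$ are bounded by a constant times $\N_{V_*I}$, so the same limit holds with either density. The first gives $d(K_jU^{\otimes n})\to d(W)$. The second gives
\begin{equation*}
c_{K_j}=\int\N_\Sigma(\bm x)\,\|K_jU^{\otimes n}|\bm x\rangle\|^2d\bm x\to1 .
\end{equation*}
Equation~\eqref{step1} now yields $d(W)\le\epsilon$.
\end{proof}

\subsection{Finite-Size Analysis}

Here I evaluate Eq.~\eqref{key} on the design channel. Assume that $\det\Gamma>1$ or $\Gamma=I$. Define
\begin{equation}
\begin{aligned}
\omega_y&=\textstyle\int P(z)\varrho_z\,dx,&\quad \sigma_0&=\textstyle\int\omega_y\,dy,\\
\hat h_y&=\ln\sigma_0-\ln\omega_y,&\quad \mu(z)&=\tr\varrho_z\hat h_y .
\end{aligned}
\end{equation}
If $\det\Gamma>1$, then $M_y$ is injective and $\omega_y$ is faithful. If $\Gamma=I$, then $\omega_y$ is a faithful operator on the reflected mode tensored with a coherent state of the idler. In that case $\ln\omega_y$ means the logarithm of the first factor.

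In both cases $\hat h_y$ is a quadratic polynomial in $y$ and Eve's quadratures. The traces expanded below are Gaussian integrals, analytic in their parameters. The mean $h=\E\mu$ equals $h(Y)-\chi_{BE}$, where $h(Y)$ is the differential entropy of Bob's outcome.

\begin{theorem}\label{th2}
For small $t>0$ there are admissible triples whose scores converge to a quadratic polynomial $f_0$ as $t\to0$, with $\E[\mu-f_0|x]=0$, and
\begin{equation}\label{exp}
\E f=h-\tfrac12Vt+O(t^2).
\end{equation}
Here $V=V_q+V_c$, where
\begin{equation}\label{V}
V_q=\E\big[\tr\varrho_z\hat h_y^2-\mu^2\big],\qquad V_c=\E(\mu-f_0)^2 .
\end{equation}
\end{theorem}

We have $V_q>0$, since otherwise $\sigma_0$ would commute with every $\omega_y$, although their means differ. Put $L=\ln(1/\epsilon)$ and choose $t=\sqrt{2L/(nV)}$. For $L=o(n)$,
\begin{equation}\label{second}
n\,\E f-L/s=nh-\sqrt{2nVL}+O(L).
\end{equation}
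Write $\beta I_{AB}=(\ell_0\ln2)/n+\E\ln[r(y)/P(y)]$ for the reconciled information. Take $\ell_v=O(L)$ and $\ell_{\max}$ polynomial in $n$. Evaluated at Bob's record, the bound \eqref{key} then has mean
\begin{equation}\label{rate}
\beta I_{AB}-\chi_{BE}-\sqrt{\frac{2V\ln(1/\epsilon)}{n}}+O\Big(\frac{L+\ln n}{n}\Big)
\end{equation}
in nats per signal. If $(u,m)$ fixes each $y_i$ to within $\delta$, the infimum costs a further $O(\delta)$ per signal.

\begin{proof}[Proof of Theorem~\ref{th2}]
At $t=0$ the Schur complement $D_{x|y}$ equals $S(\Sigma)_{x|y}-\Lambda$. By the implicit function theorem, the equation $D_{x|y}=0$ has an analytic solution $\Lambda(t,\Sigma)$ near $(0,V_AI)$, and this solution is admissible. Take $\Sigma=V_AI+t\Sigma'$ for a symmetric matrix $\Sigma'$.

At $t=0$ we have $q=P$. So $f$ is analytic there, with limit
\begin{equation}
f_0=-\ln P(y)-\chi_{BE}+\partial_t\ln q(z)\big|_{t=0},
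\end{equation}
and $\E f_0=h$. The matrix $\Sigma'$ contributes the term $\partial_t\ln\N_\Sigma(x)$ to $f_0$. This is an arbitrary quadratic form in $x$ minus its mean, so we can choose $\Sigma'$ to make $\E[\mu-f_0|x]=0$.

Since $D_{x|y}=0$, the conditional expectation in Eq.~\eqref{Theta} is over a single point. Equation~\eqref{ident} becomes
\begin{equation}\label{exact}
\int\Theta_y^{1+t}\,dy=\sigma^{1+t}.
\end{equation}
Let $\mathcal Z=\E e^{sf}$ and $\tilde\omega_y=\Theta_y/\mathcal Z$. Multiply Eq.~\eqref{exact} by $\sigma^{-t}$, take the trace and expand in the exponent $t$:
\begin{equation}
\begin{aligned}
-\alpha\ln\mathcal Z&=\ln\int\tr\tilde\omega_y^{1+t}\sigma^{-t}dy\\
&=-t\tilde h+\tfrac12t^2(V_q+\Var\mu)+O(t^3).
\end{aligned}
\end{equation}
Here $\tilde h=\int\tr\tilde\omega_y(\ln\sigma-\ln\tilde\omega_y)dy$. By normalization, the first-order changes of the two logarithms have zero mean. Therefore $\tilde h=h+t\operatorname{Cov}(\mu,f_0)+O(t^2)$.

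On the other hand, the cumulant expansion gives $\alpha\ln\mathcal Z=t\,\E f+\frac12t^2\Var f_0+O(t^3)$. Comparing the two expansions gives Eq.~\eqref{exp}.
\end{proof}

The next lemma identifies $V_c$ as the cost of not knowing the channel. Let $U_\theta:A\to BE_0$ be a smooth path of Gaussian isometries with $U_0=U$. A subscript $\theta$ marks objects built from $U_\theta$. The symbol $\E$ still refers to $P$, and derivatives are taken at $\theta=0$.

\begin{lemma}\label{lem2}
With $g=\partial_\theta\ln P_\theta$,
\begin{equation}\label{tang}
\E[g(\mu-f_0)]=-\partial_\theta\E\mu_\theta=-\E\tr\big[\hat h_y\,\partial_\theta\varrho_{\theta,z}\big].
\end{equation}
Moreover, some path has $g=\mu-f_0$.
\end{lemma}

\begin{proof}
Let $\hat a,\hat e_1,\hat e_2$ annihilate Bob's mode, the reflected mode and the idler. The two vacuum inputs of $U$ give
\begin{equation*}
\begin{aligned}
\sqrt b\,\hat a^\dagger U&=\sqrt G\,\hat e_2U,\\
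\sqrt G\,\hat aU&=\big(\sqrt b\,\hat e_2^\dagger+\sqrt{\lambda/(1-\lambda)}\,\hat e_1\big)U .
\end{aligned}
\end{equation*}
The derivative $\partial_\theta U_\theta$ is a quadratic operator times $U$. By these relations it equals $\hat KU$, with $\hat K$ quadratic and acting on $E_0$ alone. Thus $\partial_\theta(P_\theta\varrho_{\theta,z})=P(\hat K\varrho_z+\varrho_z\hat K^\dagger)$. Also $U^\dagger(\hat K+\hat K^\dagger)U=0$, because each $U_\theta$ is an isometry.

Differentiating Eq.~\eqref{exact} at $t=0$ gives
\begin{equation*}
\E[f_0\varrho_z]=\sigma_0\ln\sigma_0-\int\omega_y\ln\omega_y\,dy+\partial_t\sigma .
\end{equation*}
Take the trace against $\hat K+\hat K^\dagger$. The left side becomes $\E[gf_0]$. The last term vanishes, since $\sigma$ is an output of $U$ for every $t$. The other two terms give $\partial_\theta h_\theta=\E[g\mu]+\partial_\theta\E\mu_\theta$. This proves the first equality. The second holds because the changes of the logarithms again have zero mean.

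Finally, the scores of the laws $\N_{R_\theta}(y-X_\theta x)$, with $X_\theta$ a $2\times2$ matrix, comprise all even quadratic polynomials with zero mean given $x$. They include $\mu-f_0$. The design channel adds noise $1-T+2b>1-T$, so it satisfies the complete-positivity condition strictly. All nearby laws of this form therefore come from Gaussian channels, whose two-mode dilations can be chosen smoothly.
\end{proof}

To state the converse, leave out the reconciliation message. Bob bins his record with side $\delta=1/n$. An \emph{extraction rule} consists of an acceptance event depending on $(\bm x,\bm y)$, and an $\ell_n$-bit function of the binned record and an independent public seed. Let $\rho_j$ be Eve's unnormalized state when the rule accepts and outputs $j$, and let $\rho=\sum_j\rho_j$. The rule is $\epsilon$-secret if the seed average of $\frac12\sum_j\|\rho_j-2^{-\ell_n}\rho\|_1$ is at most $\epsilon$.

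\begin{theorem}\label{th3}
Let $\det\Gamma>1$ and $\epsilon<1/80$. Suppose that a sequence of extraction rules accepts the design channel with probability at least $1/2$, and is $\epsilon$-secret against all collective Gaussian attacks. Then
\begin{equation}
\limsup_{n\to\infty}\frac{\ell_n\ln2-n(h-2\ln\delta)}{\sqrt n}\le-\sqrt{2VL}+c,
\end{equation}
where $c$ does not depend on $\epsilon$ or on the rules.
\end{theorem}

In the other direction, the proof of Theorem~\ref{th1}, Eq.~\eqref{second} and Chebyshev's inequality give rules that attain $-\sqrt{2VL}-c$ against general attacks. The coefficient of $\sqrt{n\ln(1/\epsilon)}$ is therefore exactly $\sqrt{2V}$ as $\epsilon\to0$.

\begin{proof}
Fix $\zeta>0$. Eve uses the path with $g=\mu-f_0$ at $\theta=\zeta/\sqrt n$. Below, $c,c_1,c_2$ are constants independent of $\zeta$, and $c$ may change from line to line. Limits are taken at fixed $\zeta$.

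\emph{Step 1: the data.} Call $\bm z$ typical if $\max_i|z_i|\le\ln n$ and its empirical second moments are within $c/\sqrt n$ of those of $P$. For large $c$, the accepted typical strings have design probability at least $1/4$. On these strings, Taylor expansion gives
\begin{equation}\label{LR}
\ln\frac{P_\theta(\bm z)}{P(\bm z)}\ge-\tfrac12\zeta^2V_c-c\zeta-o(1).
\end{equation}

\emph{Step 2: a central limit.} On $E_0^n$ define $\hat A=-\ln\sigma_{0,\theta}^{\otimes n}$ and $\hat B=-\ln\omega_{\theta,\bm y'}$, where $\bm y'$ is a candidate record. Both are sums of single-round quadratic operators. Let $\bar A,\bar B$ be their means in $\varrho_{\theta,\bm z}$ at $\bm y'=\bm y$, averaged over $\bm z\sim P$. By Lemma~\ref{lem2},
\begin{equation}\label{shift}
\bar B-\bar A=n\,\E\mu_\theta=nh-\zeta V_c\sqrt n+O(1).
\end{equation}
Put $\tilde A=(\hat A-\bar A)/\sqrt n$ and $\tilde B=(\hat B-\bar B)/\sqrt n$.

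Let $\bm z$ be typical and let $\bm y'$ lie in the bin of $\bm y$. The single-round means, covariances and commutator expectations are even quadratic polynomials in $(z_i,y_i')$. So the following hold in the product state $\varrho_{\theta,\bm z}$, uniformly in $\bm z$ and $\bm y'$.
\begin{itemize}
\item The means of $\tilde A$ and $\tilde B$ are bounded by $c_1$ for large $n$.
\item Their symmetrized covariance matrix converges to a fixed matrix $\mathsf C$, with $e^T\mathsf Ce=V_q$ for $e=(-1,1)^T$.
\item The expectation of $[\tilde A,\tilde B]$ converges to $\int\tr\omega_y[\ln\sigma_0,\ln\omega_y]\,dy=0$.
\end{itemize}

For real $t_1,t_2,t_3$, the expectation of $e^{it_1\tilde A}e^{it_2\tilde B}e^{it_3\tilde A}$ factors over rounds. After centering, each generator is quadratic with coefficients $O(n^{-1/2}\ln n)$. The state and the unitaries are Gaussian, so each factor equals its second-order expansion up to $O(n^{-3/2}\ln^3n)$. Up to $o(1)$, the product is thus the characteristic function at $(t_1+t_3,t_2)$ of a classical normal vector with the above means and covariance $\mathsf C$.

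\emph{Step 3: a test.} Let $\mathsf Z$ be centered normal with covariance $\mathsf C$, and choose $c_2$ with $\Pr[|\mathsf Z|_\infty\le c_2]\ge1/2$. For $w=-\zeta\mathsf Ce$, a Gaussian change of measure gives
\begin{equation}\label{CM}
\Pr\big[|\mathsf Z-w|_\infty\le c_2\big]\ge\tfrac12e^{-\zeta^2V_q/2-2c_2\zeta}.
\end{equation}
Take a smooth, compactly supported $\varphi:\mathbb R\to[0,1]$ that equals 1 on $[-c_1-c_2,c_1+c_2]$. Define
\begin{equation}
\Pi(\bm y')=\varphi(\tilde A-w_1)\,\varphi(\tilde B-w_2)\,\varphi(\tilde A-w_1).
\end{equation}
Let $\Pi_u$ be its average over the bin $u$, so that $0\le\Pi_u\le I$.

By Step 2, Fourier inversion and dominated convergence, $\tr\varrho_{\theta,\bm z}\Pi_u$ is at least the right side of Eq.~\eqref{CM}, minus $o(1)$, whenever $\bm z$ is typical and $\bm y\in u$. Let $\rho_u$ be Eve's unnormalized state for acceptance with bin $u$. With Eq.~\eqref{LR},
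\begin{equation}\label{pass}
p:=\sum_u\tr\rho_u\Pi_u\ge\tfrac18e^{-\zeta^2V/2-c\zeta}-o(1).
\end{equation}

We also have $\varphi(\tilde B-w_2)\le e^{\bar B+\sqrt n(w_2+c)}\omega_{\theta,\bm y'}$ and $\int\omega_{\theta,\bm y'}d\bm y'=e^{-\hat A}$. On the support of $\varphi(\tilde A-w_1)$, we have $\hat A\ge\bar A+\sqrt n(w_1-c)$. Since $w_2-w_1=-\zeta V_q$, Eq.~\eqref{shift} gives $\sum_u\Pi_u\le\mathcal M I$ with
\begin{equation}\label{M}
\ln\mathcal M=n(h-2\ln\delta)-(\zeta V-c)\sqrt n+O(1).
\end{equation}

\emph{Step 4: secrecy.} Fix the seed. For the bins $u$ mapped to $j$, write $\rho_u=\rho_j^{1/2}E_u\rho_j^{1/2}$, where $E_u\ge0$ and these $E_u$ sum to at most $I$. Then $p=\sum_u\|\Pi_u^{1/2}\rho_{j(u)}^{1/2}E_u^{1/2}\|_2^2$. The triangle inequality gives
\begin{equation*}
\sqrt p\le\Big(\sum_j\big\|\rho_j^{1/2}-(2^{-\ell_n}\rho)^{1/2}\big\|_2^2\Big)^{1/2}+\sqrt{2^{-\ell_n}\mathcal M}.
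\end{equation*}
Use the Powers--St{\o}rmer inequality $\|X^{1/2}-Y^{1/2}\|_2^2\le\|X-Y\|_1$ \cite{PS}, and average over the seed. This yields $\sqrt p\le\sqrt{2\epsilon}+\sqrt{2^{-\ell_n}\mathcal M}$.

Choose $\zeta$ so that the main term of Eq.~\eqref{pass} equals $10\epsilon$. Then $\zeta\ge\sqrt{2L/V}-c$, and $p\ge9\epsilon$ for large $n$. Hence $2^{\ell_n}\le\mathcal M/\epsilon$, and Eq.~\eqref{M} completes the proof.
\end{proof}

\section{Analytical Results and Discussion}\label{s4}

A direct comparison with Ref.~\cite{Lev26} is possible for the ideal receiver $\Gamma=I$, where $V$ reduces to scalar formulas. Put $N=V_A/2$. The state $\varrho_z$ is a product of coherent states with amplitudes $e_1$ and $\bar e_2$. Here $e_1$ is $\sqrt{1-\lambda}$ times Alice's complex amplitude, and $e_2$ is $\sqrt{b/G}$ times Bob's. Their second moments are
\begin{equation*}
\begin{gathered}
N_1=(1-\lambda)N,\qquad N_2=b(1+\lambda N),\\
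N_{12}=N\sqrt{b\lambda(1-\lambda)}.
\end{gathered}
\end{equation*}
Let $\nu=[(N_1+N_2+1)^2-4N_{12}^2]^{1/2}$. The thermal photon numbers of $\sigma_0$ and of $\omega_y$ are, respectively,
\begin{equation*}
n_{1,2}=\tfrac12[\nu-1\pm(N_1-N_2)],\qquad n_3=N_1-N_{12}^2/N_2 .
\end{equation*}
With $\kappa_j=\ln(1+1/n_j)$, define
\begin{equation*}
\begin{aligned}
a_{1,2}&=\kappa_{1,2}+(\kappa_1+\kappa_2)(N_1+N_2+1-\nu)/(2\nu),\\
a_3&=(\kappa_1+\kappa_2)N_{12}/\nu .
\end{aligned}
\end{equation*}
Put $\hat d=\hat e_1-e_2N_{12}/N_2$. Up to a scalar function of $y$,
\begin{equation*}
\hat h_y=\kappa_3\hat d^\dagger\hat d-a_1\hat e_1^\dagger\hat e_1-a_2\hat e_2^\dagger\hat e_2+a_3(\hat e_1\hat e_2+\hat e_1^\dagger\hat e_2^\dagger).
\end{equation*}

The mean variance of this operator in the coherent states is $V_q$. For $V_c$, symmetry under phase rotation and conjugation leaves only the directions $b$ and $\sqrt T$ in Lemma~\ref{lem2}. Their scores are orthogonal, with variances $1/G^2$ and $2N/G$. Equation~\eqref{tang} gives their covariances with $\mu-f_0$ as $(p_2/b-\lambda p_1)/G$ and $2\sqrt Tp_1/G$, where
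\begin{equation*}
p_1=\frac{\kappa_3n_3-a_1N_1+a_3N_{12}}{1-\lambda},\quad p_2=a_2N_2-a_3N_{12}.
\end{equation*}
Therefore
\begin{equation}
\begin{aligned}
V_q={}&n_3\big[(\kappa_3-a_1)^2+a_3^2\big]+a_3^2\\
&+\big[(a_1N_{12}-a_3N_2)^2+p_2^2\big]/N_2,\\
V_c={}&(p_2/b-\lambda p_1)^2+2\lambda p_1^2/N .
\end{aligned}
\end{equation}

The benchmark in Table 1 of Ref.~\cite{Lev26} has $T=10^{-0.2}$, $V_A=2$, $\xi=0.01$, $n=10^8$ and security parameter $10^{-10}$. Its asymptotic rate is $0.253$ bits per signal. Substitution gives
\begin{equation*}
\begin{aligned}
(n_1,n_2,n_3)&\approx(0.3705,\ 0.004604,\ 0.2278),\\
(a_1,a_2,a_3)&\approx(1.311,\ 5.388,\ 0.1321).
\end{aligned}
\end{equation*}
These values reproduce the Holevo information of $0.347$ bits reported there. They give $V_q\approx0.40$ and $V_c\approx61.1$.

Table~\ref{tab} compares the finite-size costs. The key in Ref.~\cite{Lev26} has a fixed length and an honest rejection probability below $10^{-6}$. The middle row therefore adds a margin of $4.75$ standard deviations of the total score, using $\Var[f_0+\ln P(y)]\approx59$ and a normal approximation.

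\begin{table}[t]
\caption{\label{tab}Finite-size cost at the benchmark of Ref.~\cite{Lev26}. The last two rows are hand evaluations of the leading term of Eq.~\eqref{rate}, for a finely quantized announcement. They omit the $O((L+\ln n)/n)$ remainder. An implementation would use the exact bound \eqref{key}.}
\begin{ruledtabular}
\begin{tabular}{lcc}
Analysis&Bits per signal&Rate retained\\
\colrule
Ref.~\cite{Lev26}, fixed length&$0.031$&$88\%$\\
This work, fixed length&$0.013$&$95\%$\\
This work, variable length&$0.0077$&$97\%$
\end{tabular}
\end{ruledtabular}
\end{table}

The improvement in order has a simple cause. A de Finetti reduction multiplies the failure probability by a polynomial in $n$, so every confidence interval must be widened to a multiple of $\sqrt{\ln n/n}$. Lemma~\ref{lem1} has no such prefactor.

For a biased receiver, all imperfections enter through $\Gamma$. The optimization of the splitting ratio proposed in Ref.~\cite{Mi} can thus be applied to $n\,\E f-L/s$ together with $\ell_0$, and every choice is secure against general attacks.

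Exact calibration is not required. Theorem~\ref{th1} covers any receiver that equals a quantum channel followed by the modeled one, because that channel can be counted as part of the attack. In particular, it covers drifting noise matrices $\Gamma_i\ge\Gamma$.

The results have two limits. First, as in Refs.~\cite{Mi,Lev26}, the source is assumed to have exact Gaussian modulation. Second, Theorem~\ref{th3} concerns the secret bits in Bob's record before reconciliation leakage is subtracted, and it leaves a gap $c\sqrt n$ that is independent of $\epsilon$. It does not bound the secret-key capacity of the channel.

\section{Conclusion}\label{s5}

The No-Switching protocol with an arbitrarily biased heterodyne receiver is composably secure against general attacks at every block length. Its key length follows from the symplectic decompositions of two $4\times4$ matrices and one positivity check, and every signal serves both for estimation and for the key. The finite-size correction is $\sqrt{2nV\ln(1/\epsilon)}$ to leading order, in place of the previous $O(\sqrt{n\log n})$. For every lossy or noisy receiver, collective Gaussian attacks already force the same coefficient on extraction from Bob's record. To this order, security against general attacks has no additional cost.

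\end{document}
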